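# Matrix Rosenthal and Fuk–Nagaev inequalities: the Gaussian model plus short subsums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a sum of independent centered symmetric random matrices with finite second moments. Let $G$ be the Gaussian matrix with the same covariance, and let $r$ be the effective rank of $\mathbb ES^2$. We prove that
$$\mathbb E\|S\|\le C(\mathbb E\|G\|+\mathbb EM_q),$$
where $M_q$ is the largest norm of a signed sum of at most $q=\lceil\log(er)\rceil$ summands. The corresponding moment and tail bounds strengthen the inequalities of Jirak, Minsker, Shen and Wahl. A second version has sharp leading constants, even when a single summand is comparable to the whole sum. As an application, we remove the logarithm from Tikhomirov's covariance estimation rate for $2<p\le4$ moments and make the rate dimension-free.

## 1. Introduction

Let $W_1,\dots,W_n$ be independent centered real symmetric $d\times d$ random matrices with $\mathbb E\|W_i\|^2<\infty$. Complex and rectangular matrices reduce to this case in the usual way. Put $S=\sum_iW_i$. Let $G$ be the centered Gaussian symmetric matrix whose entries have the same covariances as those of $S$. Define
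$$\sigma^2=\|\mathbb ES^2\|>0,\qquad r=\frac{\operatorname{tr}\mathbb ES^2}{\sigma^2},\qquad \sigma_*^2=\sup_{|u|=1}\mathbb E\langle u,Su\rangle^2,\qquad M=\max_i\|W_i\|.$$
Here $\|\cdot\|$ is the operator norm, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean or Frobenius norm and inner product. We write $\|Z\|_{L^p}=(\mathbb E\|Z\|^p)^{1/p}$. The letter $C$ denotes absolute constants.

### 1.1 Known results

Jirak, Minsker, Shen and Wahl [7] proved the following Rosenthal inequality, for $p\ge1$ and $q\ge p\vee\log(er)$:
$$\|S\|_{L^p}\le C\Big(\sigma\sqrt q+q\,\mathbb EM+\frac p{\log(ep)}\|M\|_{L^p}\Big).\tag{1}$$
Up to constants, their Fuk–Nagaev inequality says that for $p\ge2$, $q\ge\log(er)$ and $s>0$,
$$\mathbb P\big(\|S\|>C(\sigma\sqrt q+q\,\mathbb EM+s)\big)\le e^{-q}+4\mathbb P(M\ge s)+\Big(\frac{Cp\,\|M\|_{L^p}}{s\log(ep)}\Big)^{2p}.\tag{2}$$
For light-tailed inequalities with effective rank, see [11, 12].

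The term $\sigma\sqrt q$ is often too large. Much better estimates of $\mathbb E\|G\|$ were obtained by Bandeira, Boedihardjo and van Handel [2] and sharpened in [3]. Brailovskaya and van Handel [4] transferred Gaussian estimates to independent sums. Tropp [15] improved their upper bound: if $\|W_i\|\le R$, then
$$\mathbb E\|S\|\le\mathbb E\|G\|+C\sqrt{(R\,\mathbb E\|G\|+\sigma_*^2)\log 2d}+\tfrac13R\log 2d.\tag{3}$$

Each of (1)–(3) multiplies the largest summand by a logarithm. This is costly when $M$ is comparable to $\sigma$, as often happens with heavy tails.

### 1.2 New results

For an integer $q\ge1$, define
$$M_q=\max_{|I|\le q}\max_{\pm}\Big\|\sum_{i\in I}\pm W_i\Big\|=\sup_{|u|=1}\max_{|I|\le q}\sum_{i\in I}|\langle u,W_iu\rangle|.$$
The Cotlar–Stein lemma states that symmetric matrices $w_i$ satisfy
$$\Big\|\sum_{i\in I}\pm w_i\Big\|\le\max_{i\in I}\sum_{j\in I}\|w_iw_j\|^{1/2}.\tag{4}$$
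Hence
$$M\le M_q\le M+(q-1)\max_{i\ne j}\|W_iW_j\|^{1/2}\le qM.$$
So $M_q$ is close to $M$ when distinct summands are nearly orthogonal.

**Theorem 1.** *Let $q\ge\log(er)$ be an integer. Then*
$$\mathbb E\|S\|\le C(\mathbb E\|G\|+\mathbb EM_q).\tag{5}$$
*For $1\le p\le q$,*
$$\|S\|_{L^p}\le C\big(\mathbb E\|G\|+\sigma_*\sqrt p+\|M_q\|_{L^p}\big).\tag{6}$$
*For $0<x\le q$ and $t\ge\mathbb EM_q$,*
$$\mathbb P\big(\|S\|>C\,\mathbb E\|G\|+\sigma_*\sqrt{2x}+Ct\big)\le e^{-x}+\mathbb P(M_q>t).\tag{7}$$

For the version with sharp constants, write $G=\sum_\ell g_\ell A_\ell$ with independent standard Gaussians $g_\ell$, and set
$$\nu^2=\sup\Big\{\sum_{k,\ell}\langle A_ky_\ell,A_\ell y_k\rangle:\ y_\ell\in\mathbb R^d,\ \sum_\ell|y_\ell|^2\le1\Big\}.$$
This quantity is invariant under orthogonal changes of the index $\ell$, so it depends only on the covariance.

Cauchy–Schwarz gives $\nu\le\sigma$. Also $\nu\le v$, where $v^2$ is the norm of the covariance matrix of the entries, the parameter used in [2]. Indeed, the sum above equals $\sum_{a,b,c} T_{abc}T_{acb}\le\sum_{a,b,c} T_{abc}^2\le v^2$, where $T_{abc}=\sum_\ell A_\ell(a,b)y_\ell(c)$.

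**Theorem 2.** *Let $0<\varepsilon\le1$, let $q\ge\varepsilon^{-1}\log(3r/\varepsilon)$ be an integer, and put*
$$\Gamma_q=\min\Big\{\mathbb E\|G\|+2\sigma_*\sqrt q,\ \ 2\sqrt{\sigma^2+q\nu^2}\Big\}.$$
*Then*
$$\mathbb E\|S\|\le(1+\varepsilon)\big(\Gamma_q+\varepsilon\sigma+C\,\mathbb EM_q\big).\tag{8}$$
*Moreover, for all $R,\tau\ge0$,*
$$\mathbb E\|S\|\le(1+\varepsilon)\big(\Gamma_q+\varepsilon\sigma+R+q\tau+\Delta(R,\tau)\big),\tag{9}$$
*where*
$$\Delta(R,\tau)=4\sum_i\mathbb E(\|W_i\|-R)_++16\sum_{i<j}\mathbb E\big(\|W_iW_j\|^{1/2}-\tau\big)_+.$$

When $\|W_i\|\le R$ and the interaction terms are small, the right side of (9) is at most about $2\sigma+R$. This is the form of Voiculescu's bound for *freely* independent summands [16].

The next proposition turns Theorem 2 into moment and tail bounds with the same leading constants.

**Proposition 3.** *Let $0<\varepsilon\le1$ and let $q\ge1$ be an integer. For $1\le p\le\varepsilon q$,*
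$$\|S\|_{L^p}\le(1+\varepsilon)\mathbb E\|S\|+C\big(\sigma_*\sqrt p+\|M_q\|_{L^p}\big).$$
*For $0<x\le\varepsilon q$ and $t\ge\mathbb EM_q$,*
$$\mathbb P\big(\|S\|>(1+\varepsilon)\mathbb E\|S\|+\sigma_*\sqrt{2x}+Ct\big)\le e^{-x}+\mathbb P(M_q>t).$$

Upper bounds on the variance suffice. Theorem 2 holds for any $\sigma>0$ and $r\ge1$ such that
$$\|\mathbb ES^2\|\le\sigma^2,\qquad\operatorname{tr}\mathbb ES^2\le r\sigma^2.\tag{10}$$
So does Theorem 1, with $\mathbb E\|G\|+\sigma$ in place of $\mathbb E\|G\|$. We prove both theorems in this form.

**Corollary 4.** *Let $X_1,\dots,X_n$ be i.i.d. copies of $X\in\mathbb R^d$. Put $\Sigma=\mathbb EXX^\top\neq0$, $\widehat\Sigma=\frac1n\sum_iX_iX_i^\top$ and $r=\operatorname{tr}\Sigma/\|\Sigma\|$. Assume that $\|\langle X,u\rangle\|_{L^p}\le\kappa\|\langle X,u\rangle\|_{L^2}$ for all $u$.*

*(a) If $2<p\le4$, then for all $n\ge1$ and $1\le s\le2$,*
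$$\|\widehat\Sigma-\Sigma\|_{L^s}\le C_p\Big(\kappa^2\|\Sigma\|\Big(\frac rn\Big)^{1-2/p}+\frac1n\big\|\max_i|X_i|^2\big\|_{L^s}\Big).$$

*(b) Consider a sequence of such models with $p>4$ and $\kappa$ fixed, $r\to\infty$ and $\log r=o(n^{1/4-1/p})$. If $|X|^2\le U$ almost surely, where $U$ may vary along the sequence, then*
$$\mathbb E\|\widehat\Sigma-\Sigma\|\le(1+o(1))\Big(2\sqrt{\frac{U\|\Sigma\|}n}+\frac Un\Big).$$

### 1.3 Comparison

Theorem 1 implies (1), (2) and (3) up to absolute constants, and the order $q\asymp\log r$ cannot be reduced (Section 7).

The gain can be a full logarithm. Take $n=d$ and $W_i=X_iX_i^\top-\mathrm{Id}$, with $X_i$ uniform on the sphere of radius $\sqrt d$. Then (1) and (3) give order $d\log d$. Theorem 1 gives $Cd$. Theorem 2 gives $(3+o(1))d$, which is exact by the Marchenko–Pastur law.

We do not improve the second-order terms of (3) for very small summands. We also do not treat the one-sided hypotheses or the martingales of [15].

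For $2<p\le4$, Tikhomirov's high-probability bound for isotropic vectors [14] has the rate $(d/n)^{1-2/p}\log^4(n/d)$. The dimension-free bound of [7, Theorem 3.1], which builds on [1], requires $p>4$. Corollary 4(a) removes the logarithm from the first rate and extends the second result to the endpoint $p=4$. Part (b) gives the Bai–Yin upper bound without the hypothesis on all projections of $X$ that is used in [5].

### 1.4 Method

We test $S$ against the square root of a Gibbs state. The resulting quadratic form splits into a part controlled by $G$ and an average of subsums of $S$. Because the test function is bounded, the averaging measure is *spread*. We compare it with the actual sample by adapting Chen Li's Fourier argument for spread measures [10].

The splitting is the familiar decomposition into creation, annihilation and conservation operators. Fock space methods for matrix concentration are developed in [3], and we claim no novelty for purely Gaussian estimates.

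## 2. Truncation and concentration

For a finite family $w=(w_i)_{i\in I}$ of symmetric matrices and $\tau\geq0$, let
$$P_\tau(w)=\sup_{|u|=1}\sum_{i\in I}\big(|\langle u,w_iu\rangle|-\tau\big)_+,\qquad P_\tau=P_\tau(W_1,\dots,W_n).$$
This is a version of the "peaky part" used in [1, 7, 14]. It is monotone under inclusion and subadditive under unions of families, and
$$\Big\|\sum_{i\in I}w_i\Big\|\le\tau|I|+P_\tau(w).\tag{11}$$

**Lemma 5.** *Let $p\ge1$, $t\ge\|M_q\|_{L^p}$ and $\tau=6t/q$. Then $P_\tau\le M_q$ on the event $\{M_q\le6t\}$, and $\|P_\tau\|_{L^p}\le42t$.*

*Proof.* If $M_q\le q\tau$, then for each $u$ fewer than $q$ indices have $|\langle u,W_iu\rangle|>\tau$. This proves the first claim.

For the second we use Hoffmann-Jørgensen's argument. Suppose that $P_\tau>3s$ and $M\le s$. Let $j$ be the first index with $P_\tau(W_1,\dots,W_j)>s$. Subadditivity gives $P_\tau(W_{j+1},\dots,W_n)>s$. By independence and monotonicity,
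$$\mathbb P(P_\tau>3s)\le\mathbb P(M>s)+\mathbb P(P_\tau>s)^2.\tag{12}$$
For $s\ge6t$, the first claim gives $\mathbb P(P_\tau>s)\le6^{-p}$. Integrating (12) against $ps^{p-1}ds$ yields
$$3^{-p}\,\mathbb EP_\tau^p\le t^p+(6t)^p+6^{-p}\,\mathbb EP_\tau^p.$$
The expectation is finite because $P_\tau\le nM$. Rearranging proves the lemma. ∎

We also need a scalar fact. Let $\xi_i\ge0$ be independent, $\xi^*=\max_i\xi_i$, $U\ge2\mathbb E\xi^*$ and $T=\sum_i\xi_i\mathbf 1\{\xi_i>U\}$. Considering the first index with $\xi_i>U$ shows that $\mathbb E\xi^*\ge\frac12\mathbb ET$. Talagrand's inequality [9, Theorem 6.20] then gives
$$\|T\|_{L^p}\le\frac{Cp}{\log(ep)}\big(\mathbb ET+\|\xi^*\|_{L^p}\big)\le\frac{3Cp}{\log(ep)}\|\xi^*\|_{L^p}.\tag{13}$$

**Proof of Proposition 3.** Let $\psi$ be the projection of $\mathbb R$ onto $[-\tau,\tau]$, and let
$$Z=\sup_{|u|=1}\Big|\sum_i\big(\psi(\langle u,W_iu\rangle)-\mathbb E\psi(\langle u,W_iu\rangle)\big)\Big|.$$
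Then $\big|\|S\|-Z\big|\le P_\tau+\mathbb EP_\tau$. The summands in $Z$ are centered, are bounded by $2\tau$, and have total variance at most $\sigma_*^2$. By the Klein–Rio inequality [8, Theorem 1.1], with probability at least $1-e^{-x}$,
$$Z\le\mathbb EZ+\sqrt{2x(\sigma_*^2+4\tau\mathbb EZ)}+6\tau x\le(1+\varepsilon)\mathbb EZ+\sigma_*\sqrt{2x}+8\tau x/\varepsilon.$$
So for every $x>0$, with the same probability,
$$\|S\|-P_\tau\le(1+\varepsilon)\mathbb E\|S\|+5\mathbb EP_\tau+\sigma_*\sqrt{2x}+8\tau x/\varepsilon.$$
For the tail bound, take $\tau=6t/q$ and apply Lemma 5 with $p=1$. For the moment bound, take $\tau=6\|M_q\|_{L^p}/q$ and integrate over $x$. The last two terms contribute $C(\sigma_*\sqrt p+\tau p/\varepsilon)$, and Lemma 5 bounds the terms involving $P_\tau$. ∎

## 3. The quadratic form of a bounded test function

In this section the law $\mu_i$ of each $W_i$ has finite support.

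This case suffices for Proposition 8 and Theorem 2. Indeed, replace $W_i$ by its conditional expectations along finite $\sigma$-fields that increase to $\sigma(W_i)$. They converge in $L^2$, and (10) is preserved. Every quantity in those two statements converges; in particular, $\mathbb E\|G\|$, $\sigma_*$ and $\nu$ are continuous functions of the covariance.

Let $f=f(W_1,\dots,W_n)$ take values in the $d\times d$ matrices. Write $E_i$ for integration over $W_i$, and put $D_i=1-E_i$ and $D_J=\prod_{j\in J}D_j$. The Hoeffding decomposition is $f=\sum_If_I$, where $f_I=D_I\prod_{i\notin I}E_if$.

Let $(W_i')$ be an independent copy of $(W_i)$. A superscript $(i)$ means that $W_i$ is replaced by $W_i'$. Define the energy
$$\mathcal E(f)=\sum_I|I|\,\mathbb E|f_I|^2=\frac12\sum_i\mathbb E|f^{(i)}-f|^2.$$
Since $W_i$ is centered, $\mathbb E\langle E_if,W_iE_if\rangle=0$. Therefore
$$\mathbb E\langle f,Sf\rangle=\mathcal A(f)+\mathcal B(f),\tag{14}$$
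where
$$\mathcal A(f)=2\sum_i\mathbb E\langle D_if,W_iE_if\rangle,\qquad\mathcal B(f)=\sum_i\mathbb E\langle D_if,W_iD_if\rangle.$$

**Lemma 6.** *If $|f|\le1$ everywhere, then for all $R,\tau\ge0$,*
$$\mathcal B(f)\le\tau\mathcal E(f)+64\,\mathbb EP_\tau,\qquad\mathcal B(f)\le\tau\mathcal E(f)+R+\Delta(R,\tau).$$

*Proof.* **Step 1: an average of subsums.** Suppose that $I\ne I'$ both contain $i$. Integrating over a coordinate in $I\triangle I'$ shows that $\mathbb E\langle f_I,W_if_{I'}\rangle=0$.

Define a measure $\pi$ on partial samples $w_I=(w_i)_{i\in I}$ by
$$\pi(w_I)=|f_I(w_I)|^2\mu_I(w_I),\qquad\mu_I=\bigotimes_{i\in I}\mu_i.$$
Its mass is $\mathbb E|f|^2\le1$, and $\int|I|\,d\pi=\mathcal E(f)$. Moreover,
$$\mathcal B(f)=\sum_I\mathbb E\Big\langle f_I,\sum_{i\in I}W_if_I\Big\rangle\le\int\Big\|\sum_{i\in I}w_i\Big\|\,d\pi.\tag{15}$$

**Step 2: $\pi$ is spread.** We have $D_Jf=\sum_{I\supseteq J}f_I$, and these terms remain orthogonal given $W_J=w_J$. Also $|D_Jf|\le2^{|J|}$. Hence
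$$\pi\{\text{partial samples extending }w_J\}=\mathbb E\big[|D_Jf|^2\mathbf 1\{W_J=w_J\}\big]\le4^{|J|}\mu_J(w_J).\tag{16}$$
By (4), the integrand in (15) is at most
$$R+\tau|I|+\sum_{i\in I}(\|w_i\|-R)_++\sum_{i<j\text{ in }I}\big(\|w_iw_j\|^{1/2}-\tau\big)_+.$$
So (16) with $|J|=1,2$ proves the second inequality.

**Step 3: comparison with the sample.** This step adapts the argument of [10]. We show that for every $t\ge0$,
$$\pi\{P_\tau(w_I)>8t\}\le8\,\mathbb P(P_\tau>t).\tag{17}$$

Let $Y=(Y_i^c)_{i\le n,\,c\le4}$ consist of four independent copies of the sample. Let $g(Y)$ be the indicator that all four have $P_\tau\le t$, and put $\alpha=\mathbb Eg$. For $w$ in the support of $\mu_i$, define
$$\zeta_{i,w}(Y)=\frac14\sum_{c=1}^4\Big(\frac{\mathbf 1\{Y_i^c=w\}}{\mu_i(w)}-1\Big),\qquad\gamma_J(w_J)=\mathbb E\Big[g(Y)\prod_{j\in J}\zeta_{j,w_j}(Y)\Big].$$
Note that $\zeta_{i,w}(Y)=-1$ when $w\notin\{Y_i^1,\dots,Y_i^4\}$.

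Let $Y'$ be an independent copy of $Y$. If $P_\tau(w_I)>8t$, then
$$g(Y)g(Y')\prod_{i\in I}\big(1-\zeta_{i,w_i}(Y)\zeta_{i,w_i}(Y')\big)=0.$$
Otherwise every $w_i$ would occur, in position $i$, in one of eight samples that each have $P_\tau\le t$. That would contradict subadditivity.

Expanding the product and taking expectations gives $\sum_{J\subseteq I}(-1)^{|J|}\gamma_J(w_J)^2=0$. Thus
$$\alpha^2\le\sum_{\emptyset\ne J\subseteq I}\gamma_J(w_J)^2\quad\text{whenever }P_\tau(w_I)>8t.$$
Integrating against $\pi$ and using (16), we obtain
$$\alpha^2\,\pi\{P_\tau(w_I)>8t\}\le\sum_{J\ne\emptyset}4^{|J|}\,\mathbb E\gamma_J(W_J)^2.\tag{18}$$

For $c\in\{1,\dots,4\}^J$, let $g_{J,c}$ be the Hoeffding component of $g$ on the coordinates $(Y_j^{c_j})_{j\in J}$. The definition of $\gamma_J$ says exactly that $\gamma_J=4^{-|J|}\sum_cg_{J,c}$. Hence $4^{|J|}\gamma_J^2\le\sum_cg_{J,c}^2$. These are distinct components of $g$, so the right side of (18) is at most $\operatorname{Var}g=\alpha(1-\alpha)$.

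It follows that $\pi\{P_\tau(w_I)>8t\}\le2(1-\alpha)$ if $\alpha\ge\frac12$. The same bound is trivial if $\alpha<\frac12$. Since $1-\alpha\le4\mathbb P(P_\tau>t)$, this proves (17).

Integrating (17) gives $\int P_\tau(w_I)\,d\pi\le64\,\mathbb EP_\tau$. The first inequality now follows from (11) and (15). ∎

## 4. Proof of Theorem 1

### 4.1 An inequality for Gibbs states

Let $\rho,\rho'$ be positive definite, with eigenvalues $\lambda_j,\lambda_k'$ and orthonormal eigenvectors $u_j,u_k'$. Put
$$\mathcal J(\rho,\rho')=\langle\rho-\rho',\log\rho-\log\rho'\rangle=\sum_{j,k}\langle u_j,u_k'\rangle^2(\lambda_j-\lambda_k')\log\frac{\lambda_j}{\lambda_k'}.$$
Expand $|\sqrt\rho-\sqrt{\rho'}|^2$ in the same way and use $4(\sqrt s-\sqrt t)^2\le(s-t)\log(s/t)$. This gives
$$4\big|\sqrt\rho-\sqrt{\rho'}\big|^2\le\mathcal J(\rho,\rho').\tag{19}$$

For $\theta>0$ and symmetric $A,w$, define
$$\rho(A)=\frac{e^{\theta A}}{\operatorname{tr}e^{\theta A}},\qquad Q_A(w)=\frac d{dt}\Big|_{t=0}\langle\rho(A+tw),w\rangle.$$

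**Lemma 7.** *Let $\rho=\rho(A)$, and let $\rho'$ be positive definite with trace one. Put $f=\sqrt\rho$, $f'=\sqrt{\rho'}$, $h=f'-f$ and $\mathcal J=\mathcal J(\rho,\rho')$. Then $Q_A\ge0$, and for every symmetric $w$,*
$$2\langle h,wf\rangle\le2\sqrt{5\mathcal J\,Q_A(w)/\theta}+|h|^2\,|\langle\rho,w\rangle|.$$

*Proof.* Let $\bar w=w-\langle\rho,w\rangle\mathrm{Id}$. Since $|f|=|f'|=1$, we have $2\langle h,f\rangle=-|h|^2$. So it suffices to bound $\langle h,\bar wf\rangle$.

Work in the basis $(u_j)$. The formula for the derivative of the exponential gives
$$Q_A(w)=\theta\sum_{j,k}\Lambda_{jk}\bar w_{jk}^2,\qquad\Lambda_{jk}=\int_0^1\lambda_j^s\lambda_k^{1-s}\,ds.$$
With $z_{jk}=\log(\lambda_k/\lambda_j)$, we have $\lambda_k/\Lambda_{jk}=z_{jk}/(1-e^{-z_{jk}})\le1+(z_{jk})_+$. Cauchy–Schwarz and the symmetry of $h$ give
$$\langle h,\bar wf\rangle^2\le\frac{Q_A(w)}\theta\sum_{j,k}h_{jk}^2\big(1+\tfrac12|z_{jk}|\big).\tag{20}$$

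We bound the last sum by a smoothed version of Connes' spectral slicing [6]. Let $\chi(s)=\min(s_+,1)$ and
$$K(z)=\int_{\mathbb R}(\chi(s+z)-\chi(s))^2\,ds.$$
Then $K(z)=z^2-|z|^3/3$ for $|z|\le1$, and $K(z)=|z|-1/3$ otherwise. In particular,
$$|z|-1\le K(z)\le\min(|z|,z^2)\le2z(e^z-1).$$
Put $B_s=\chi(s+\log\rho)$ and $B_s'=\chi(s+\log\rho')$. The matrices $h$ and $f'$ agree off the diagonal, and $B_s'$ commutes with $f'$. Hence
$$\begin{aligned}\sum_{j,k}h_{jk}^2K(z_{jk})&=\int|B_sf'-f'B_s|^2\,ds\le4\int|(B_s-B_s')f'|^2\,ds\\&=4\sum_{j,k}\langle u_j,u_k'\rangle^2\lambda_k'\,K\Big(\log\frac{\lambda_j}{\lambda_k'}\Big)\le8\mathcal J.\end{aligned}$$
So the sum in (20) is at most $\frac32|h|^2+4\mathcal J$, which is at most $5\mathcal J$ by (19). ∎

### 4.2 The bound in the ambient dimension

**Proposition 8.** *For every $\tau>0$,*
$$\mathbb E\lambda_{\max}(S)\le81\,\mathbb E\lambda_{\max}(G)+3\tau\log d+132\,\mathbb EP_\tau.$$

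*Proof.* Assume that the supports are finite. Take $G$ independent of all $W_i$ and $W_i'$, and let $\theta=1/(3\tau)$. Put
$$\rho=\rho(S+G),\quad f=\sqrt\rho,\quad h_i=f^{(i)}-f,\quad a=\mathbb E\langle\rho,S\rangle,\quad b=\mathbb E\langle\rho,G\rangle.$$
We apply Section 3 conditionally on $G$. Let $\mathcal A,\mathcal B,\mathcal E$ denote the averages over $G$ of $\mathcal A(f),\mathcal B(f),\mathcal E(f)$. Thus $a=\mathcal A+\mathcal B$.

Both $\rho$ and $\rho^{(i)}$ have trace one, so
$$\mathcal J_i:=\mathcal J(\rho,\rho^{(i)})=\theta\langle\rho-\rho^{(i)},W_i-W_i'\rangle.$$
Exchangeability, centering and (19) give
$$\sum_i\mathbb E\mathcal J_i=2\theta a,\qquad2\mathcal E=\sum_i\mathbb E|h_i|^2\le\theta a/2.\tag{21}$$
By Lemma 6, $\mathcal B\le a/12+64\,\mathbb EP_\tau$.

Next, $W_i'$ is centered and independent of $f$, so
$$\mathcal A=2\sum_i\mathbb E\langle h_i,W_i'f\rangle.$$
The covariances of the $W_i'$ add up to that of $G$, and $Q_{S+G}$ is a quadratic form. Gaussian integration by parts therefore gives
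$$\sum_i\mathbb EQ_{S+G}(W_i')=\sum_\ell\mathbb EQ_{S+G}(A_\ell)=b.$$
Also $|h_i|^2\le2$, and $\rho$ is a convex combination of rank-one projections. Hence
$$\sum_i|h_i|^2|\langle\rho,W_i'\rangle|\le\tau\sum_i|h_i|^2+2P_\tau(W_1',\dots,W_n').$$
Lemma 7, Cauchy–Schwarz and (21) now yield
$$\mathcal A\le2\sqrt{10ab}+a/6+2\,\mathbb EP_\tau.$$
Since $2\sqrt{10ab}\le a/4+40b$, we conclude that $a\le80b+132\,\mathbb EP_\tau$.

The entropy of $\rho$ is at most $\log d$. Together with Jensen's inequality, this gives
$$\mathbb E\lambda_{\max}(S)\le\mathbb E\lambda_{\max}(S+G)\le a+b+\theta^{-1}\log d.$$
Finally, $b\le\mathbb E\lambda_{\max}(G)$. ∎

### 4.3 Reduction to the effective rank

Let $m=\lceil qr\rceil$, so that $\log(2m)\le2q$. Let $\Pi,\Pi'$ be independent $m\times d$ matrices with i.i.d. $N(0,1/m)$ entries, independent of everything else. Define the linear map
$$\widetilde B=\begin{pmatrix}0&\Pi B\Pi'^\top\\(\Pi B\Pi'^\top)^\top&0\end{pmatrix}.$$
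Then $\lambda_{\max}(\widetilde B)=\|\widetilde B\|=\|\Pi B\Pi'^\top\|$.

By concavity of the square root, every centered Gaussian vector $\xi$ satisfies
$$\mathbb E|\xi|\ge\sqrt{2/\pi}\,(\mathbb E|\xi|^2)^{1/2}.\tag{22}$$
Applying this twice, to images of top singular vectors, gives $\mathbb E\|\widetilde B\|\ge\frac2\pi\|B\|$.

In the other direction, let $B_1,\dots,B_N$ be fixed matrices and put $B_t=\sum_it_iB_i$. Let $t$ range over a finite set with $|t|\le L$. We claim that
$$\mathbb E\max_t\|\widetilde B_t\|\le\max_t\|B_t\|+2L\Big(\frac1m\sum_i|B_i|^2\Big)^{1/2}.\tag{23}$$
The Chevet–Gordon inequality states that for a compact set $\mathcal K\subset\mathbb R^d$ and a standard Gaussian vector $g$,
$$\mathbb E\sup_{y\in\mathcal K}|\Pi y|\le\sup_{y\in\mathcal K}|y|+m^{-1/2}\,\mathbb E\sup_{y\in\mathcal K}\langle g,y\rangle.$$
Let $\mathcal K$ consist of all $B_tu$ with $|u|\le1$. The last expectation is then $\mathbb E\max_t|B_t^\top g|\le L(\sum_i|B_i|^2)^{1/2}$. Apply the same estimate to $\Pi'$ and the matrices $(\Pi B_i)^\top$, and use $\mathbb E|\Pi B_i|^2=|B_i|^2$. This proves (23).

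Let $\widetilde M_q$ be the analogue of $M_q$ for the matrices $\widetilde W_i$. By (10) and (23), with $L=1$ and $L=\sqrt q$ respectively,
$$\mathbb E\|\widetilde G\|\le\mathbb E\|G\|+2\sigma,\qquad\mathbb E\widetilde M_q\le\mathbb EM_q+2\sigma.$$
Conditionally on $\Pi,\Pi'$, apply Proposition 8 and Lemma 5 to the $\widetilde W_i$, with $\tau=6\,\mathbb E[\widetilde M_q\mid\Pi,\Pi']/q$. Since $\log(2m)\le2q$, averaging gives
$$\tfrac2\pi\,\mathbb E\|S\|\le\mathbb E\|\widetilde S\|\le C(\mathbb E\|G\|+\sigma+\mathbb EM_q).$$
If $\sigma^2=\|\mathbb ES^2\|$, then (22) applied to the vectors $Gu$ gives $\sigma\le\sqrt{\pi/2}\,\mathbb E\|G\|$. This proves (5). Proposition 3 with $\varepsilon=1$ gives (6) and (7). ∎

## 5. Proof of Theorem 2

We again assume that the supports are finite.

**Lemma 9.** *If $|f|\le1$ and $\mathcal E(f)\le q$, then $\mathcal A(f)\le\Gamma_q$.*

*Proof.* Choose an orthonormal basis $1,\chi_{i1},\chi_{i2},\dots$ of $L^2(\mu_i)$, and write $W_i=\sum_k\chi_{ik}A_{ik}$. Expand $f$ in the product basis. As in [13], replace the $\chi_{ik}$ by independent standard Gaussians. Then $W_i$ becomes a Gaussian matrix $G_i$, the sum $S$ becomes a copy of $G$, and $f$ becomes a polynomial $F$. We have
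$$\mathbb E|F|^2\le1,\qquad\mathbb E|\nabla F|^2=\mathcal E(f)\le q,\qquad\mathbb E\langle F,GF\rangle=\mathcal A(f).$$
The first two relations follow from orthonormality. For the third, fix $i$ and write $f=f_0+\sum_k\chi_{ik}f_k$, with coefficients that do not depend on $W_i$. Odd Gaussian moments vanish, so
$$\mathbb E\langle F,G_iF\rangle=2\sum_k\mathbb E\langle f_k,A_{ik}f_0\rangle=2\,\mathbb E\langle D_if,W_iE_if\rangle.$$

The norm $\|G\|$ is a $\sigma_*$-Lipschitz function of the Gaussian variables. Entropy duality, Gaussian concentration and the Gaussian logarithmic Sobolev inequality give, for $\lambda>0$,
$$\lambda\,\mathbb E\big[|F|^2(\|G\|-\mathbb E\|G\|)\big]\le\operatorname{Ent}(|F|^2)+\frac{\lambda^2\sigma_*^2}2\le2q+\frac{\lambda^2\sigma_*^2}2.$$
Optimizing in $\lambda$ gives $\mathcal A(f)\le\mathbb E\|G\|+2\sigma_*\sqrt q$.

For the other bound, relabel the pairs $(i,k)$ by $\ell$. Put $\partial_\ell^*=g_\ell-\partial_\ell$ and $H=\sum_\ell\partial_\ell^*A_\ell F$. Then $\mathbb E\langle F,GF\rangle=2\,\mathbb E\langle F,H\rangle$. The relation $\partial_k\partial_\ell^*=\delta_{k\ell}+\partial_\ell^*\partial_k$ gives
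$$\mathbb E|H|^2=\sum_\ell\mathbb E|A_\ell F|^2+\sum_{k,\ell}\mathbb E\langle A_k\partial_\ell F,A_\ell\partial_kF\rangle\le\sigma^2+q\nu^2.$$
Here the definition of $\nu$ is applied column by column. Cauchy–Schwarz completes the proof. ∎

It remains to construct the test function. Replace $W_i$ by $W_i\oplus(-W_i)$. Then $\lambda_{\max}(S)=\|S\|$ and $\mathbb E|S|^2\le2r\sigma^2$. The other quantities in Theorem 2 are unchanged. Put
$$\theta=\frac{4q}{\mathbb E\|S\|},\qquad\delta=\frac{\varepsilon^2}{8r},\qquad\Phi(x)=\int_0^x\log(1+s/\delta)\,ds.$$
For each value of $S$, let $\rho$ maximize $\theta\langle\rho,S\rangle-\operatorname{tr}\Phi(\rho)$ over positive semidefinite matrices of trace one. Define
$$f=(\rho+\delta\,\mathrm{Id})^{1/2}-\sqrt\delta\,\mathrm{Id}.$$
Then $f\succeq0$ and $\rho=f^2+2\sqrt\delta f$, so $|f|\le1$.

Adding the first-order optimality conditions for $\rho$ and $\rho^{(i)}$ gives
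$$\mathcal J(\rho+\delta\,\mathrm{Id},\rho^{(i)}+\delta\,\mathrm{Id})\le\theta\langle\rho-\rho^{(i)},W_i-W_i'\rangle.$$
As in (21), it follows that $\mathcal E(f)\le\frac\theta4\mathbb E\langle\rho,S\rangle\le q$.

Comparing $\rho$ with the projection onto a top eigenvector of $S$ gives
$$\|S\|-\theta^{-1}\log(1+1/\delta)\le\langle\rho,S\rangle\le\langle f,Sf\rangle+2\sqrt\delta\,|S|.$$
We have $\log(1+1/\delta)\le2\log(3r/\varepsilon)\le2\varepsilon q$ and $2\sqrt\delta\,\mathbb E|S|\le\varepsilon\sigma$. Taking expectations and using (14) and Lemma 9, we obtain
$$(1-\varepsilon/2)\,\mathbb E\|S\|\le\Gamma_q+\mathcal B(f)+\varepsilon\sigma.$$
Note that $(1-\varepsilon/2)^{-1}\le1+\varepsilon$. The first bound in Lemma 6, with $\tau=6\,\mathbb EM_q/q$ and Lemma 5, proves (8). The second bound proves (9). ∎

## 6. Proof of Corollary 4

Normalize so that $\|\Sigma\|=1$. We have $\kappa\ge1$, and Minkowski's inequality gives $\mathbb E|X|^p\le\kappa^pr^{p/2}$.

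We first estimate $\nu$. Let $Y$ be a bounded random vector, and let $W_i=Y_iY_i^\top-\mathbb EYY^\top$ for i.i.d. copies $Y_i$ of $Y$. Then $\mathbb ES^2\preceq n\,\mathbb E|Y|^2YY^\top$, and we claim that
$$\nu^2\le\sup_{|u|=1}\big(n\,\mathbb E\langle Y,u\rangle^4\big)^{1/2}\ \sup_{|u|=1}\big(n\,\mathbb E|Y|^2\langle Y,u\rangle^2\big)^{1/2}.\tag{24}$$

To see this, write $YY^\top-\mathbb EYY^\top=\sum_\ell\chi_\ell(Y)B_\ell$ with centered orthonormal $\chi_\ell$. Then $B_\ell=\mathbb E[\chi_\ell(Y) YY^\top]$, and we may take $A_\ell=\sqrt nB_\ell$. Given vectors with $\sum_\ell|y_\ell|^2\le1$, put $y=\sum_\ell\chi_\ell y_\ell$. With $Y'$ an independent copy of $Y$,
$$\begin{aligned}\sum_{k,\ell}\langle B_ky_\ell,B_\ell y_k\rangle&=\mathbb E\big[\langle Y,y(Y')\rangle\langle Y,Y'\rangle\langle Y',y(Y)\rangle\big]\\&\le\mathbb E\Big[\langle Y,y(Y')\rangle^2\,|Y|\,\frac{|\langle Y,Y'\rangle|}{|Y'|}\Big].\end{aligned}$$
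The inequality uses the weighted arithmetic–geometric mean inequality and symmetry, with the convention $0/0=0$. Now apply Cauchy–Schwarz conditionally on $Y'$ and use $\mathbb E|y(Y')|^2\le1$. This proves (24).

**Part (a).** Put $\beta=p/2-1$ and
$$U=\max\Big\{\kappa^2n^{2/p}r^{1-2/p},\ 2\big\|\max_i|X_i|^2\big\|_{L^s}\Big\},\qquad Y=X\,\mathbf 1\{|X|^2\le U\}.$$
We may assume that $U<\infty$. By (13), $\|n(\widehat\Sigma-\Sigma)-S\|_{L^s}\le CU$. So it suffices to prove that $\|S\|_{L^s}\le C_pU$.

The definition of $U$ gives $n\kappa^pU^{-p/2}\le r^{-\beta}$. For unit vectors $u$, Hölder's inequality then yields
$$\begin{aligned}n\,\mathbb E\langle Y,u\rangle^4&\le nU^{2-p/2}\,\mathbb E|\langle X,u\rangle|^p\le U^2r^{-\beta},\\ n\,\mathbb E|Y|^2\langle Y,u\rangle^2&\le nU^{2-p/2}\,\mathbb E|X|^{p-2}\langle X,u\rangle^2\le U^2,\\ n\,\mathbb E|Y|^4&\le nU^{2-p/2}\,\mathbb E|X|^p\le U^2r.\end{aligned}$$
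Thus (10) holds with $\sigma=U$, and (24) gives $\nu^2\le U^2r^{-\beta/2}$. Apply (8) and Proposition 3 with $\varepsilon=1$ and $q=\lceil\log3r\rceil\ge2$. Since $\sigma_*\le\sigma$, we get
$$\|S\|_{L^s}\le C_pU+C\|M_q\|_{L^2}.$$

Let $m=\lceil2/\beta\rceil$. Let $b_i$ be the $m$-th largest of the numbers $|\langle Y_i,Y_j\rangle|$, $j\ne i$, with $b_i=0$ if $n\le m$. Put $b=\max_ib_i$. The norm of $\sum_{i\in I}Y_iY_i^\top$ is at most the largest absolute row sum of the Gram matrix. Hence
$$M_q\le mU+qb+\min(q,n),\qquad\min(q,n)\le n^{2/p}q^{1-2/p}\le CU.$$
A union bound over $m$-tuples, together with $|Y_i|^2\le U$, gives
$$\mathbb P(b_i>tU\mid Y_i)\le\Big(\frac{n\kappa^p|Y_i|^p}{(tU)^p}\Big)^m\le t^{-pm}r^{-\beta m}\frac{|Y_i|^p}{U^{p/2}}.$$
Taking expectations and summing over $i$, we get $\mathbb P(b>tU)\le t^{-pm}r^{1-\beta m}\le t^{-pm}/r$. Since $pm>4$, it follows that $\|b\|_{L^2}\le2Ur^{-1/(pm)}$. Therefore $\|M_q\|_{L^2}\le C_pU$, which proves (a).

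**Part (b).** Take $Y=X$. We have $U\ge r\ge1$ and $\|W_i\|\le U$. Condition (10) holds with $\sigma^2=nU$. By (24),
$$\nu^2\le\kappa^2n\sqrt U\le\kappa^2\sigma^2/\sqrt r.$$
Choose $R=U$, and define $\tau$ by $\tau^{2p}=\sum_{i<j}\mathbb E\|W_iW_j\|^p$. Since $(z-\tau)_+\le z^{2p}/\tau^{2p-1}$ for $z\ge0$, we have $\Delta(R,\tau)\le16\tau$.

Also $\|W_iW_j\|\le U(|\langle X_i,X_j\rangle|+3)$ and $\|\langle X_i,X_j\rangle\|_{L^p}\le\kappa^2\sqrt r$ for $i\ne j$. Hence
$$\tau^2\le4\kappa^2n^{2/p}U\sqrt r\le\kappa^2n^{2/p-1/2}(U+\sigma)^2.$$
Fix $\varepsilon$ and take $q=\lceil\varepsilon^{-1}\log(3r/\varepsilon)\rceil$. The hypotheses give $q\nu^2=o(\sigma^2)$ and $(q+16)\tau=o(U+\sigma)$. By (9),
$$\mathbb E\|S\|\le(1+\varepsilon+o(1))\big((2+\varepsilon)\sigma+U\big).$$
Divide by $n$ and let $\varepsilon\downarrow0$. ∎

## 7. Earlier inequalities and optimality

**Theorem 1 implies (1)–(3) up to constants.** We have $\sigma_*\le\sigma$ and $\mathbb E\|G\|\le C\sigma\sqrt{\log(er)}$. The latter follows from [12] by the central limit theorem.

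Let $T=\sum_i\|W_i\|\mathbf 1\{\|W_i\|>2\mathbb EM\}$. Then $M_q\le2q\,\mathbb EM+T$, so (6) and (13) give (1). The proof of (12) also applies to $T$. Hence (7), with $x=q$ and $t=2q\,\mathbb EM+3s$, together with (13) and Markov's inequality, gives (2).

In [7], inequality (1) is also stated with the variance of truncated summands. That version follows by symmetrizing, applying (6) to the truncated summands, and bounding the remainder by (13).

Finally, $M_q\le qR$ and $r\le d$ show that (5) implies (3) up to a constant factor, even without the term $\sigma_*\sqrt{\log2d}$.

**The subsum term is necessary.** Let $p\ge\log(er)$ be an integer and let $\epsilon_i$ be independent random signs. Given the sample, these signs agree with a maximizer in the definition of $M_p$ with probability at least $2^{-p}$. Jensen's inequality in the remaining signs, followed by symmetrization, gives
$$\|M_p\|_{L^p}\le2\Big\|\sum_i\epsilon_iW_i\Big\|_{L^p}\le4\|S\|_{L^p}.$$
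Since $\sigma_*\sqrt p\le C\|G\|_{L^p}$, inequality (6) yields
$$\tfrac14\|M_p\|_{L^p}\le\|S\|_{L^p}\le C\big(\|G\|_{L^p}+\|M_p\|_{L^p}\big).$$

**The subsums cannot be shorter.** Take the summands $\xi_{jk}e_je_j^\top$ for $j\le d$ and $k\le N$. Here the $\xi_{jk}$ are independent, equal to $\pm1$ with probability $\eta/2$ each, and equal to $0$ otherwise. Let $d=\lceil(2/\eta)^N\rceil$. Then $r=d$, $M_q\le q$, and
$$\mathbb E\|S\|\ge(1-e^{-1})N,\qquad\mathbb E\|G\|\le\sqrt{2\eta N\log2d}\le CN\sqrt{\eta\log(2/\eta)}.$$
Fix $\eta$ small and let $N\to\infty$. This shows that (5) fails, for any constant, if $q=o(\log r)$.
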